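\documentclass[twocolumn,pra,letterpaper,amsfonts]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\Tr}{\mathrm{Tr}}

\title{Photon Frequency Mode Matching when the Frequencies are Unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solid state emitters differ in frequency, and their frequencies also
wander. A frequency beam splitter can erase a known difference
downstream, but it cannot be tuned to a random one. We propose a
circuit in which a detector click tunes the modulator. If each of two
photons lies in an unknown one of $d$ frequency channels, the circuit
uses $K\le d$ ancilla photon pairs per emitter to herald a perfect Bell
state of the emitters with probability $1/(8\lceil d/K\rceil)$. We prove
that linear optics without ancillas achieves at best $1/2d$, and at most
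$1/d$ with feed-forward. Teleporting from $K$ fixed channels gives only
order $K^2/d^2$. We also prove that no linear optical circuit with $N$
ancilla photons and a bounded number of detection rounds exceeds order
$(N+1)/d$, so the scaling of our circuit is optimal. Unlimited
feed-forward can gain at most a factor of order $\log^2(N+2)$.
\end{abstract}

\maketitle

\section{Introduction}

Two distant spins can be entangled by interfering photons that they have
emitted, provided that nothing reveals which photon came from which spin
\cite{barrett}. Jones and Stace \cite{jones} showed that a frequency
mismatch can be erased after emission by using an Acousto-Optic
Modulator (AOM) as a Frequency Beam Splitter (FBS). Such devices have
since been built in several forms \cite{kobayashi,lu,hu} and used for
Bell measurements \cite{lingaraju}. Modulation and fast detection now
deal with fixed offsets between sources \cite{zhao,levonian} and within
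a quantum dot \cite{nassar}. All of these methods need the mismatch to
be known.

Spectral diffusion makes the mismatch random \cite{kambs}. The usual
downstream remedy is to filter the photons, or to keep only clicks that
are close in time, and so trade rate for fidelity \cite{metz,waas}.
Other remedies drive the emitters themselves \cite{uysal,ruskuc,unter},
and other approaches to mismatch use a few-photon nonlinearity
\cite{akin,hodgson}. Linear optics with enough ancilla photons is
universal \cite{klm}, so it too must be able to remove a random
mismatch. We determine the cost, up to constants, by giving a circuit
and a matching bound.

The circuit has three antecedents. Teleportation has been used to herald
a photon without reading its qubit \cite{jacobs,kok}. Frequency-resolved
Bell measurements \cite{merkouche} and feed-forward frequency shifts
underlie spectral multiplexing \cite{sinclair,chen}. Swapping two
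equally unbalanced pairs can give a balanced one \cite{bose}. Our new
step is to feed forward {\em between the two halves of one Bell
measurement}, so that one ancilla pair serves many channels. The closest
earlier bounds concern Bell measurements on identical photons
\cite{calsamiglia,olivo} and the distillation of nearly identical
photons that carry no qubit \cite{saied,somhorst}. The effect of small
mismatches on particular ancilla-assisted circuits is studied in
\cite{hoven}. We know of no earlier bound covering arbitrary mismatch,
ancilla states and feed-forward.

Section II describes the device and Section III uses it to entangle two
emitters. Section IV finds what can be done without ancillas, and
Section V limits what can be done with them.

\section{Acousto-Optic Modulators as Self-Tuning Frequency Shifters}

We encode a qubit in two rails, early ($r=0$) and late ($r=1$). A
polarization qubit is brought to this form by a polarizing beam splitter,
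a wave plate and a delay. In a time bin of length $T$ the {\em channels}
are the orthonormal modes $T^{-1/2}e^{-i\omega_jt}$, with
$\omega_j=\omega_0+2\pi j/T$. An FBS driven at $\omega_j-\omega_k$
couples channels $j$ and $k$ with an adjustable splitting ratio
\cite{jones}. Components are taken to be ideal, including spectrometers
that separate the channels.

The input photon is created by
$\sum_{r,k}\alpha_r\psi_k a^\dagger_{rk}$. Here $\alpha$ is the qubit
and $\psi$ is an unknown wavepacket, the same in both rails. A {\em
band} is a set of $L$ channels. To each band we assign one ancilla pair
at the standard frequency $\omega_0$,
\begin{equation}
\tfrac{1}{\sqrt2}\,(c_0^\dagger o_1^\dagger+c_1^\dagger o_0^\dagger)
\ket{\rm vac}.
\end{equation}
Photon $c$ is a probe and photon $o$ is the output. The device works in
two steps.

(i) The early part of the probe is spread evenly over the band,
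$c_0^\dagger\rightarrow L^{-1/2}\sum_jc_{0j}^\dagger$. A chain of FBSs
with conversion efficiencies $1/L,1/(L-1),\dots,1$ does this. The probe
then meets the early rail of the input, restricted to the band, on a
50:50 beam splitter. Both outputs lead to spectrometers and detectors.

(ii) If exactly one of these detectors clicks, in channel $j$, an AOM
shifts the {\em whole} late part of the probe into that channel,
$c_1^\dagger\rightarrow c_{1j}^\dagger$. It meets the late rail of the
input in the same way. The band {\em heralds} if there is a late click
in channel $j$.

A herald needs two photons, so a band without the input photon never
heralds. The detected modes are $(a_{0j}+sc_{0j})/\sqrt2$ and
$(a_{1j}+s'c_{1j})/\sqrt2$, where $s,s'=\pm1$ label the ports. Just two
histories lead to these clicks. Either the input was early and the probe
late, or the probe was early and the input late. Both need the input to
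be in channel $j$, and only the second carries the factor $L^{-1/2}$.
The heralded map is therefore
\begin{equation}\label{map}
\sum_{r,k}\alpha_r\psi_k a^\dagger_{rk}\rightarrow
\frac{\psi_j}{2\sqrt2}\Big(s'\alpha_0\,o_0^\dagger+
\frac{s\,\alpha_1}{\sqrt L}\,o_1^\dagger\Big).
\end{equation}
The unknown wavepacket survives only as an overall factor, and the known
signs can be undone. The qubit emerges at the standard frequency with a
known imbalance between its rails.

\section{Use with ancilla pairs: entangling emitters of unknown frequency}

Let each emitter produce the spin-photon state
\begin{equation}\label{source}
\frac{1}{\sqrt2}\sum_{r,k}\psi_k\ket{r}\,a^\dagger_{rk}\ket{\rm vac},
\end{equation}
where $\psi$ may change at random from one attempt to the next. This
describes time-bin emission if the frequency is steady during one
attempt. It also describes polarization encoding if the noise acts on an
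excited level common to both transitions. The emitters are independent.
Their average wavepacket states are $\rho$ and $\sigma$, with
eigenvalues $p_1\ge p_2\ge\dots$ and $q_1\ge q_2\ge\dots$. In the {\em
flat model} each photon is equally likely to be in any one of $d$
channels, so that $p_j=q_j=1/d$.

Give each emitter $K$ disjoint bands of $L$ channels. This takes $N=4K$
ancilla photons in all. Let $w_1$ and $w_2$ be the probabilities that
the two photons lie in the channels covered. Collecting all values of
$j,s,s'$ in Eq.~(\ref{map}), a herald on side $i$ leaves the
unnormalized state
\begin{equation}
\frac{\sqrt{w_i}}{2}\Big(\ket0\,o_0^\dagger+
\frac{1}{\sqrt L}\ket1\,o_1^\dagger\Big)\ket{\rm vac}.
\end{equation}
Route the output photons of the two heralding bands to a 50:50 beam
splitter, and accept one early and one late click. This keeps the spin
states $\ket{01}$ and $\ket{10}$. Each has amplitude
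$\sqrt{w_1w_2}/(4\sqrt L)$, so the imbalances cancel as in \cite{bose}.
The spins are left in $(\ket{01}\pm\ket{10})/\sqrt2$ with a known sign.
The success probability and fidelity are
\begin{equation}\label{rate}
P=\frac{w_1w_2}{8L},\qquad F=1,
\end{equation}
for every $\rho$ and $\sigma$. The circuit needs to know only which
range of frequencies to cover.

In the flat model take $L=\lceil d/K\rceil$, so that $w_1=w_2=1$. When
$K$ divides $d$,
\begin{equation}\label{flat}
P=\frac{K}{8d}.
\end{equation}
For $K=d$ this is $1/8$, however broad the diffusion. Ordinary
teleportation from $K$ fixed channels is the case $L=1$, $w_i=K/d$, and
gives $K^2/8d^2$. It pays the factor $K/d$ once for each photon. Our
circuit pays it once in total, because in each surviving term only one
of the two photons is late.

Section IV shows that the optimum at $F=1$ with neither ancillas nor
feed-forward is $1/2d$, and that feed-forward alone cannot exceed $1/d$.
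Equation (\ref{flat}) passes the first value for $K>4$ and the second
for $K>8$. For $d=1000$ and $K=50$ it gives $1/160$, against $1/2000$
for the best fixed two photon circuit and $1/3200$ for ordinary
teleportation with the same ancillas.

The gain does not rely on discrete frequencies. Let
$\psi(t)=\sqrt\Gamma e^{-\Gamma t/2-i\omega t}$ for $t\ge0$, with
$\omega$ uniform on an interval of width $W$. Two such wavepackets
detuned by $\delta$ have squared overlap $\Gamma^2/(\Gamma^2+\delta^2)$.
Also, Parseval's theorem gives
$\bra h\rho\ket h\le(2\pi/W)\int_0^\infty|h(t)|^2\Gamma e^{-\Gamma t}dt$
for any wavepacket $h$. Hence
\begin{equation}\label{cont}
\Tr\rho^2\le\pi\Gamma/W,\qquad p_1\le2\pi\Gamma/W .
\end{equation}
Gate the photons to $T=5/(4\Gamma)$ and cover the $d\simeq WT/2\pi$
channels in the interval. Since
$|\psi_j|^2\le4\Gamma/[T(\omega_j-\omega)^2]$, the average weight in the
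other channels vanishes as $W/\Gamma\rightarrow\infty$. Thus
$w_i\rightarrow1-e^{-5/4}$ and, at fixed $K$,
\begin{equation}
P\simeq\frac{(1-e^{-5/4})^2}{5}\,K\,\frac{\pi\Gamma}{W}
\approx0.102\,K\,\frac{\pi\Gamma}{W}.
\end{equation}
This is at least $K/5$ times the optimum $\frac12\Tr\rho^2$ of
Eq.~(\ref{exact}) below.

The effect of loss does not grow with $K$. An accepted event requires
six particular photons to be detected, and the other ancillas play no
part in it. If each photon is detected with efficiency $\eta$, then $P$
is multiplied by $\eta^6$ and $F$ remains 1. The detectors need not
resolve photon number. The circuit is nonetheless demanding. It needs
pure ancilla pairs, spectrometers that resolve the natural linewidth,
and a delay long enough to retune the AOM. Errors that move an output
photon from the early to the late rail compete with a signal of relative
weight $1/L$, and must be kept below that level. We have not analyzed
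dark counts or imperfect pairs.

\section{Limits without ancillas: the best two photon circuit}

We first fix the class of circuits. We allow any linear optics that
conserves photon number, with any time dependence. This includes FBSs,
frequency converters, time lenses, filters and gates, with loss treated
as coupling to further modes. The number of modes is finite but
arbitrary, and no bound depends on it.

Traced back to the input, each detector counts the photons in one mode
$k$, and distinct detectors count orthogonal modes. In one {\em round}
the circuit counts an orthonormal set of modes, chosen in the light of
earlier rounds. We may suppose that the last round counts all remaining
modes, since results can be ignored. Each complete record is either
rejected, or accepted and assigned a maximally entangled target state
$\Phi$ of the spins. This allows any local unitary correction. $P$ is
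the probability of acceptance and $F$ is the mean fidelity of accepted
records.

{\em Without ancilla photons, the largest success probability of a one
round circuit with $F=1$ is exactly}
\begin{equation}\label{exact}
P=\tfrac12\sum_jp_jq_j .
\end{equation}
{\em With any number of rounds, and at any fidelity,}
\begin{equation}\label{purity}
P\,(2F-1)\le\sqrt{\Tr\rho^2\;\Tr\sigma^2}.
\end{equation}
For pure wavepackets Eq.~(\ref{exact}) is the familiar limit of one half
\cite{calsamiglia}.

From now on $j$ labels the eigenmodes of $\rho$. Purify the first source
with a reference system, so that its state is
$2^{-1/2}\sum_{r,j}\sqrt{p_j}\ket r\ket j a_{rj}^\dagger\ket{\rm vac}$.
For a mode $k$ define the spin-reference vector
\begin{equation}
X_k=\sum_{r,j}\sqrt{p_j}\,\braket{k}{rj}\,\ket r\ket j ,
\end{equation}
where $\braket{k}{rj}$ is the overlap of the two modes. Define $Y_k$
likewise for the second source. For an orthonormal basis of modes,
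\begin{equation}\label{complete}
\sum_k\ket{X_k}\bra{X_k}=I\otimes\rho ,
\end{equation}
where $\rho$ also denotes ${\rm diag}(p_j)$ on the reference. Two
photons in the same mode leave the spins in a product state. Clicks in
different modes $k$ and $l$ leave the unnormalized state
\begin{equation}\label{v}
v=\tfrac12\,(X_k\otimes Y_l+X_l\otimes Y_k).
\end{equation}

To prove Eq.~(\ref{exact}), note that $F=1$ requires
$v=\Phi\otimes\theta$ for every accepted record that occurs, with
$\theta$ a state of the references. By Eq.~(\ref{v}), $v$ has Schmidt
rank at most two between the sources. So $\theta$ is proportional to a
product $\xi\otimes\zeta$ of unit vectors, and $X_k,X_l$ span
$\mathbb C^2\otimes\xi$. We can thus write $X_k=x_k\otimes\xi$ and
$Y_k=y_k\otimes\zeta$, with $x_k,y_k\ne0$, and similarly for $l$.

Sort the modes that occur in accepted records into classes $\kappa$,
according to the rays of $\xi$ and $\zeta$. The two modes of an accepted
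record belong to one class. A maximally entangled two qubit vector has
squared norm equal to twice the modulus of its determinant, so the
record has probability $\frac12|\det(x_k,x_l)\det(y_k,y_l)|$. Put
$A_\kappa=\sum_{k\in\kappa}x_kx_k^\dagger$ and
$B_\kappa=\sum_{k\in\kappa}y_ky_k^\dagger$. The Cauchy-Schwarz
inequality and the Cauchy-Binet formula give
\begin{equation}
P\le\tfrac12\sum_\kappa\sqrt{\det A_\kappa\det B_\kappa}
\le\tfrac12\sum_\kappa\lambda_\kappa\mu_\kappa ,
\end{equation}
where $\lambda_\kappa=\frac12\Tr A_\kappa$ and
$\mu_\kappa=\frac12\Tr B_\kappa$.

Tracing the spin out of Eq.~(\ref{complete}) shows that
$\sum_\kappa\lambda_\kappa\ket{\xi_\kappa}\bra{\xi_\kappa}\le\rho$. Take
any $n$ classes and let $\Pi$ project onto the span of their
$\xi_\kappa$. Their $\lambda_\kappa$ then sum to at most
$\Tr\,\Pi\rho\le p_1+\dots+p_n$. The same holds for $\mu$ and $q$.
Sorting both sequences in decreasing order and summing by parts twice
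gives $\sum\lambda_\kappa\mu_\kappa\le\sum p_jq_j$. To attain the bound,
convert the $j$th eigenmode of each photon to channel $j$ with a
temporal mode sorter \cite{brecht}. Mix the photons on a beam splitter,
and accept one early and one late click in the same channel.

To prove Eq.~(\ref{purity}), regard $X_k$ and $Y_k$ as matrices with two
rows. A record contributes $\Tr[(2\ket\Phi\bra\Phi-I)\tau]$ to
$P(2F-1)$, where $\tau$ is its unnormalized spin state. For
Eq.~(\ref{v}), $\tau$ is a sum of two positive product operators and the
cross term
$\frac14X_kX_l^\dagger\otimes Y_lY_k^\dagger+{\rm h.c.}$ Up to a local
unitary, $2\ket\Phi\bra\Phi-I$ is minus the swap, whose trace against
$A\otimes B$ is $-\Tr AB$. Positive product operators therefore
contribute at most zero, and the record contributes at most
\begin{equation}\label{cross}
\tfrac12\|X_kX_l^\dagger\|_2\,\|Y_lY_k^\dagger\|_2 ,
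\end{equation}
where $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

Read the detectors one at a time, and let $k_1,k_2,\dots$ be the basis
of modes counted when none clicks. If one photon is first found in
$k_m$, the other is sought in some orthonormal basis $\{l\}$ of the span
of the $k_n$ with $n>m$. The sum $\sum_l\|X_{k_m}X_l^\dagger\|_2^2$ does
not depend on that basis. Since $\sum_kX_k^\dagger X_k=2\rho$, the sum
over all records is
\begin{equation}
\sum_{m<n}\|X_{k_m}X_{k_n}^\dagger\|_2^2
\le\tfrac12\Tr[(2\rho)^2]=2\,\Tr\rho^2 .
\end{equation}
The same holds for $Y$ and $\sigma$. Summing Eq.~(\ref{cross}) with the
Cauchy-Schwarz inequality gives Eq.~(\ref{purity}).

\section{Limits with ancillas: the cost of an unknown frequency}

Now supply the circuit with ancilla light, prepared in advance and
independently of the emitters. Its state is arbitrary. It may consist of
entangled photons, laser or squeezed light, or further noisy photons to
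be distilled.

{\em If the ancillas have mean photon number $N$, every circuit with $R$
rounds and $F\ge\frac12$ obeys}
\begin{equation}\label{main}
P\big(\sqrt F-\sqrt{1-F}\big)^2\le(2+\Lambda^2)(N+1)\,p_1 ,
\end{equation}
{\em where $\Lambda=1+\lceil\log_2R\rceil$. If the ancillas never
contain more than $N$ photons, $R$ may be replaced by $\min(R,N+2)$.}
By symmetry $p_1$ may also be replaced by $q_1$.

The idea is to compare the experiment with a {\em dummy run} in which
the first photon is absent. For the first spin to stay entangled, a
click that could have absorbed its photon must also be explicable by
some other photon. The dummy run limits the weight of these
explanations.

Read the detectors one at a time, so that the partial records $\nu$ form
a tree. On records that never occur in the experiment the circuit may
act arbitrarily. Let $\phi$ be a purification of the second source and
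the ancillas. It holds $N+1$ photons on average. Let $\Psi_\nu$ and
$\phi_\nu$ be the unnormalized states left by $\nu$ in the experiment
and in the dummy run. Let $Q_\nu$ project onto the modes not yet
counted.

For a spin vector $z$ and a reference vector $e$, define the mode
$g=\sum_{r,j}z_r^*e_j^*\sqrt{p_j}\ket{rj}$. Then
$\braket kg=\braket{z,e}{X_k}$, and projecting the initial state onto
$z\otimes e$ gives $a^\dagger(g)\phi/\sqrt2$. Suppose that $z\otimes e$
is orthogonal to $X_k$ for every mode $k$ that has clicked in $\nu$.
Then $g$ has no component in those modes. Its components in the other
counted modes are removed by the vacuum results. Therefore
\begin{equation}\label{dummy}
\braket{z,e}{\Psi_\nu}=\tfrac1{\sqrt2}\,a^\dagger(f)\,\phi_\nu ,
\qquad f=Q_\nu g .
\end{equation}

We choose such pairs $(z,e)$ along each branch of the tree. Let $S$ be
the span of the reference vectors $\braket0{X_k}$ and $\braket1{X_k}$
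for the modes that have clicked so far. At each new click, in mode $k$,
extend an orthonormal basis of the old $S$ to one of the new $S$. This
adds at most two vectors $e$, which we say are {\em born} at that node.
For each of them choose a unit spin vector $z$ orthogonal to
$\braket e{X_k}$. Then $z\otimes e$ is orthogonal to $X_k$, and also to
the vectors of all earlier clicks. So Eq.~(\ref{dummy}) holds at the
node where $e$ is born.

\bigskip

These pairs control the fidelity. At a complete record $\ell$ we have
$Q_\ell=0$, so Eq.~(\ref{dummy}) shows that $\braket e{\Psi_\ell}=0$
whenever $e\perp S$. Only the vectors born on the way to $\ell$
contribute to the trace over the reference. For each of them put
$b=\|\braket{z,e}{\Psi_\ell}\|$ and
$\bar b=\|\braket{z^\perp,e}{\Psi_\ell}\|$. Expanding a maximally
entangled $\Phi$ in the basis $z,z^\perp$ of the first spin gives
$\|\braket{\Phi,e}{\Psi_\ell}\|\le(b+\bar b)/\sqrt2$.

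Summing over accepted records and their vectors $e$, we have
$P=\sum(b^2+\bar b^2)$. Write $\sum b^2=xP$. Then
\begin{equation}
P(2F-1)\le2\sum b\bar b\le2P\sqrt{x(1-x)} .
\end{equation}
For $F\ge\frac12$ this implies $(1-2x)^2\le4F(1-F)$, and so
$2x\ge(\sqrt F-\sqrt{1-F})^2$. Now extend $\sum b^2$ to all complete
records. Later measurements preserve total probability, so the
contribution of each pair can be evaluated where it was born. By
Eq.~(\ref{dummy}) and the commutation relation,
\begin{equation}\label{two}
2xP\le\sum_\nu\sum_{e\ {\rm born\ at}\ \nu}
\Big(\|f\|^2\|\phi_\nu\|^2+\bra f\gamma_\nu\ket f\Big).
\end{equation}
Here $\bra f\gamma_\nu\ket f=\|a(f)\phi_\nu\|^2$ defines the one-photon
density matrix of the light remaining in the dummy run.

In the first term $\|f\|^2\le p_1$, and $\|\phi_\nu\|^2$ is the
probability of reaching $\nu$ in the dummy run. That run has at most
$N+1$ clicks on average, each with at most two births. The first term
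therefore sums to at most $2(N+1)p_1$.

\bigskip

The second term describes bosonic enhancement. To sum it, we extend each
$\gamma_\nu$ to a positive matrix $\Omega_\nu$ on all modes, such that
\begin{equation}\label{ext}
Q_\nu\Omega_\nu Q_\nu=\gamma_\nu ,\qquad
\sum_{\nu'}\Omega_{\nu'}=\Omega_\nu ,
\end{equation}
where $\nu'$ runs over the children of $\nu$. We use the construction of
\cite{hjw}. At the root take $\Omega=\gamma$, which has trace $N+1$. The
children of $\nu$ share a projector $Q'$. Counting one mode does not
change averages in the others, so
$\sum_{\nu'}\gamma_{\nu'}=Q'\gamma_\nu Q'=CC^\dagger$, where
$C=Q'\Omega_\nu^{1/2}$. With $C^+$ the pseudo-inverse, the positive
matrices $E_{\nu'}=C^+\gamma_{\nu'}C^{+\dagger}$ sum to the projector
$C^+C$. Add $I-C^+C$ to one of them. Then
$\Omega_{\nu'}=\Omega_\nu^{1/2}E_{\nu'}\Omega_\nu^{1/2}$ satisfies
Eq.~(\ref{ext}).

For a complete record $\ell$, let $H_\ell$ be the matrix whose columns
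$f_i$ belong to the pairs born on the way to $\ell$. By Eq.~(\ref{ext}),
the second term of Eq.~(\ref{two}) sums to
\begin{equation}\label{second}
\sum_\ell\Tr(\Omega_\ell H_\ell H_\ell^\dagger)
\le(N+1)\sup_\ell\|H_\ell\|^2 ,
\end{equation}
where $\|\cdot\|$ is the operator norm. Let $G$ be the matrix with the
corresponding columns $g_i$. The $e_i$ are orthonormal, so
$\|G\|^2\le p_1$ and $\|G\|_2^2\le1$.

It remains to compare $H_\ell$ with $G$. For this we apply the whole
argument to a refined circuit, in which each detector is replaced by a
balanced $M$-way splitter and $M$ detectors whose counts are added. This
leaves $P$ and $F$ unchanged. Formally, each mode $k$ becomes
$k\otimes\chi$, with $\chi=M^{-1/2}\sum_{m=1}^M\ket m$, and the new
detectors count the modes $k\otimes\ket m$. Within a round we read all
the detectors with $m=1$, then all those with $m=2$, and so on.

Let $\Delta_n$ project onto the original modes counted in round
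$n=0,\dots,R-1$ of the record $\ell$. If the $i$th pair is born in round
$n_i$ at $m=m_i$, then
\begin{equation}\label{split}
f_i=\sum_{n>n_i}\Delta_ng_i\otimes\chi
+\Delta_{n_i}g_i\otimes\chi_i+\epsilon_i .
\end{equation}
Here $\chi_i$ is the part of $\chi$ with $m>m_i$. The remainder
$\epsilon_i$ has $m=m_i$ and norm at most $\|g_i\|/\sqrt M$. We bound in
turn the three matrices with these columns.

For the first, sort the pairs $n>n_i$ by the most significant binary
digit in which $n$ and $n_i$ differ. This is the standard dyadic
treatment of a triangular truncation \cite{kwapien}. For a given digit
there is one block of $G$ for each value of the higher digits. These
blocks have disjoint rows and disjoint columns, so their sum has norm at
most $\|G\|$. The first matrix thus has norm at most
$\lceil\log_2R\rceil\sqrt{p_1}$.

In the second matrix, columns from different rounds are orthogonal.
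Within a round its Gram matrix is the entrywise product $A\circ B$ of
the Gram matrix $A$ of the $\Delta_ng_i$ and the Gram matrix $B$ of the
$\chi_i$. We have $A\le p_1I$ and $B_{ii}\le1$. The Schur product
theorem gives $(p_1I-A)\circ B\ge0$, and so $A\circ B\le p_1I$. The
second matrix thus has norm at most $\sqrt{p_1}$.

The third has norm at most $M^{-1/2}$. Altogether
$\|H_\ell\|\le\Lambda\sqrt{p_1}+M^{-1/2}$. Inserting this in
Eqs.~(\ref{two}) and (\ref{second}), and letting $M\rightarrow\infty$,
proves Eq.~(\ref{main}).

Finally, suppose that there are never more than $N$ ancilla photons.
Pairs born where $\phi_\nu=0$ add nothing to Eq.~(\ref{two}) and can be
dropped. On any branch the others are born in at most $N+1$ rounds. In
the first term of Eq.~(\ref{split}), group each of these rounds with the
rounds without births that immediately precede it, and put any later
rounds in one last group. There are at most $N+2$ groups, and the dyadic
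argument applies to them in place of the $R$ rounds. This completes the
proof.

\bigskip

The circuit of Section III has three rounds: the early clicks, the late
clicks and the final measurement. Let $P_{\rm opt}$ be the best success
probability at $F=1$ in the flat model, for three rounds and $N$ ancilla
photons. Then
\begin{equation}\label{theta}
\frac{1}{128}\min\Big(1,\frac{N+1}{d}\Big)\le P_{\rm opt}
\le\min\Big(1,\,11\,\frac{N+1}{d}\Big).
\end{equation}
The upper bound is Eq.~(\ref{main}) with $\Lambda=3$. For $N<4$ the
lower bound follows from Eq.~(\ref{exact}). Otherwise take
$K=\min(\lfloor N/4\rfloor,d)$ in Eq.~(\ref{rate}), and use
$\lceil d/K\rceil\le2d/K$ and $\lfloor N/4\rfloor\ge(N+1)/8$.

Any larger fixed number of rounds, or any fixed fidelity above one half,
changes only the constant in the upper bound. By Eq.~(\ref{cont}), the
rate of order $K\Gamma/W$ found for continuous diffusion is optimal in
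the same sense. We have not closed the gap between the constants, and we
do not know whether the logarithms allowed for unlimited feed-forward
can be attained.

\section{Conclusion}

Frequency mode matching does not require the frequencies to be known.
When the first click of a Bell measurement tunes the modulator for the
second, one ancilla pair serves a whole band. The rate of perfect Bell
pairs then grows linearly with the number of ancillas. It exceeds that
of every linear optical circuit without ancillas by a factor that can
reach order $d$, and its scaling is optimal for a bounded number of
rounds. In particular, of order $d$ ancilla photons are then necessary
and sufficient to make the rate independent of the width of the
diffusion. The bounds apply to sources of the form of
Eq.~(\ref{source}). They do not restrict schemes that use other
encodings, act further on the emitters, or apply squeezing or nonlinear
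optics to the emitted photons.

\begin{thebibliography}{40}
\bibitem{barrett} S. D. Barrett and P. Kok, Phys. Rev. A {\bf 71},
060310(R) (2005).
\bibitem{jones} N. S. Jones and T. M. Stace, {\em Photon Frequency Mode
Matching using Acousto-Optic Frequency Beam Splitters},
arXiv:quant-ph/0509147.
\bibitem{kobayashi} T. Kobayashi {\em et al.}, Nat. Photonics {\bf 10},
441 (2016).
\bibitem{lu} H.-H. Lu {\em et al.}, Phys. Rev. Lett. {\bf 120}, 030502
(2018).
\bibitem{hu} Y. Hu {\em et al.}, Nature {\bf 599}, 587 (2021).
\bibitem{lingaraju} N. B. Lingaraju {\em et al.}, arXiv:2109.06385.
\bibitem{zhao} T.-M. Zhao {\em et al.}, Phys. Rev. Lett. {\bf 112},
103602 (2014).
\bibitem{levonian} D. S. Levonian {\em et al.}, Phys. Rev. Lett.
{\bf 128}, 213602 (2022).
\bibitem{nassar} I. Nassar, D. Cogan and I. Schwartz, arXiv:2604.12661.
\bibitem{kambs} B. Kambs and C. Becher, New J. Phys. {\bf 20}, 115003
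(2018).
\bibitem{metz} J. Metz and S. D. Barrett, Phys. Rev. A {\bf 77}, 042323
(2008).
\bibitem{waas} C. Waas {\em et al.}, arXiv:2607.12002.
\bibitem{uysal} M. T. Uysal and J. D. Thompson, arXiv:2406.06497.
\bibitem{ruskuc} A. Ruskuc {\em et al.}, Nature {\bf 639}, 54 (2025).
\bibitem{unter} K. Unterguggenberger {\em et al.}, arXiv:2604.21659.
\bibitem{akin} J. Akin, Y. Zhao, P. G. Kwiat, E. A. Goldschmidt and
K. Fang, arXiv:2411.15437.
\bibitem{hodgson} D. R. E. Hodgson and P. Kok, arXiv:2610.31283.
\bibitem{klm} E. Knill, R. Laflamme and G. J. Milburn, Nature {\bf 409},
46 (2001).
\bibitem{jacobs} B. C. Jacobs, T. B. Pittman and J. D. Franson, Phys.
Rev. A {\bf 66}, 052307 (2002).
\bibitem{kok} P. Kok, H. Lee and J. P. Dowling, Phys. Rev. A {\bf 66},
063814 (2002).
\bibitem{merkouche} S. Merkouche, V. Thiel, A. O. C. Davis and
B. J. Smith, arXiv:2102.03485.
\bibitem{sinclair} N. Sinclair {\em et al.}, Phys. Rev. Lett. {\bf 113},
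053603 (2014).
\bibitem{chen} K. C. Chen {\em et al.}, arXiv:2206.03670.
\bibitem{bose} S. Bose, V. Vedral and P. L. Knight, Phys. Rev. A
{\bf 60}, 194 (1999).
\bibitem{calsamiglia} J. Calsamiglia and N. L\"utkenhaus, Appl. Phys. B
{\bf 72}, 67 (2001); J. Calsamiglia, Phys. Rev. A {\bf 65}, 030301(R)
(2002).
\bibitem{olivo} A. Olivo and F. Grosshans, arXiv:1806.01243.
\bibitem{saied} J. Saied, J. Marshall, N. Anand and E. G. Rieffel,
arXiv:2404.14217.
\bibitem{somhorst} F. H. B. Somhorst {\em et al.}, arXiv:2601.05947.
\bibitem{hoven} S. N. van den Hoven, G. B. Lamers and J. J. Renema,
arXiv:2609.01019.
\bibitem{brecht} B. Brecht, D. V. Reddy, C. Silberhorn and M. G. Raymer,
Phys. Rev. X {\bf 5}, 041017 (2015).
\bibitem{hjw} L. P. Hughston, R. Jozsa and W. K. Wootters, Phys. Lett. A
{\bf 183}, 14 (1993).
\bibitem{kwapien} S. Kwapie\'n and A. Pe{\l}czy\'nski, Studia Math.
{\bf 34}, 43 (1970).
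\end{thebibliography}

\end{document}
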